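\documentclass[11pt]{article}
\usepackage[a4paper,left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rx}{{\mathbb{R}^\times}}
\newcommand{\dm}{\,d^\times}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}_1(\mathsf{H})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FA}{\mathrm{A}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{\sc Dual convolution for the affine group\\ via ordinary convolution on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

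\begin{document}
\maketitle

\begin{abstract}
Choi and Ghandehari found an explicit product on the trace-class operators on $L^2(\Rx,dt/|t|)$ that models the Fourier algebra of the real affine group. We give a short proof of their theorem. When the integral kernels are restricted to a line through the origin, their product becomes the usual convolution of $L^1(\R)$. A single one-variable substitution establishes both this fact and the norm estimate, and the rest of the theorem is inherited from $L^1(\R)$, with no use of representation theory. The same argument gives the $L^p$-version of the theorem, the version for the connected component, and their derivation identity.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

For a locally compact abelian group, pointwise multiplication in the Fourier algebra corresponds to convolution on the dual group. The affine group $G=\R\rtimes\Rx$ has no dual group, but its Fourier algebra still has a simple model as a Banach space. There is a unitary representation $\pi$ of $G$ on $\sH=L^2(\Rx,dt/|t|)$ whose coefficient map $\Psi$ identifies the trace class $\cS$ with $\FA(G)$. Eymard and Terp \cite[Probl\`eme 2.7]{ET} asked how the multiplication of $\FA(G)$ can be expressed in terms of operators.

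Choi and Ghandehari \cite{CG} answered this by constructing an explicit \emph{dual convolution} $\boxtimes$ on $\cS$. Their main theorem, stated below as Theorem~\ref{t:main}, says that $(\cS,\boxtimes)$ is a commutative Banach algebra and that $\Psi$ is an isometric algebra isomorphism. Their proof has four ingredients:
\begin{enumerate}
\item a fusion formula for coefficient functions, obtained by successive changes of variable in a double integral;
\item an isometry of $L^2(\Rx\times\Rx)$, which gives the norm estimate;
\item a calculation with $\cS$-valued double integrals, which gives associativity;
\item injectivity of $\Psi$, deduced from the irreducibility of $\pi$ (Mackey theory) and a theorem of Arsac \cite{Arsac}.
\end{enumerate}
They note that the third can be deduced from the others, at the cost of making the algebra axioms depend on $\pi$. That is the shortest earlier proof we know. On $L^p$ with $p\ne2$ Arsac's theorem is unavailable, and they prove injectivity by a separate argument, using a construction from \cite{ET}.

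We work instead with the maps $R_a$ that restrict an integral kernel $T(s,t)$ to the line $s=at$. These take values in a copy of the convolution algebra $L^1(\R)$, and they turn out to be a separating family of homomorphisms. The first two ingredients then become two instances of one scalar identity (Lemma~\ref{l:conv}). The last two are replaced by the elementary fact that a kernel is determined by its restrictions (Lemma~\ref{l:lines}). Commutativity and associativity are obtained without reference to $\pi$ or to any Fourier transform, so the construction remains intrinsic.

The formula for $\boxtimes$ and the results of Sections~\ref{s:main} and~\ref{s:further} concerning $\cA$ and $\cA_p$ that we reprove are due to Choi and Ghandehari. We also keep their Cauchy--Schwarz step and their idea of transferring associativity along an injective homomorphism. It is well known that a coefficient function of $\pi$ is a Fourier transform in the translation variable; see \cite[\S4.1]{CG14}, and \cite[\S4.1]{IMS} for the related formula for kernels. The substitution in Lemma~\ref{l:lines} also occurs in the Eymard--Terp construction, as presented in \cite[\S6]{CG}. Our contribution is to use the $R_a$ as algebra homomorphisms, and to obtain their multiplicativity and the existence of $\boxtimes$ from the same identity.

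\subsection{Outline of the paper}

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:main} contains the whole proof of the main theorem. Section~\ref{s:further} applies the method to three other results of \cite{CG}. The appendix recalls why the coefficient space of $\pi$ is the Fourier algebra; this is not used in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and the coefficient map}

We write $d^\times t=dt/|t|$ for Haar measure on $\Rx$. The spaces $L^p(\Rx)$ are formed with this measure, and integrals against it are taken over $\Rx$. Put $\sH=L^2(\Rx)$. As usual, $\cS$ is identified with the projective tensor product $\sH\ptp\overline{\sH}$, where $\xi\otimes\eta$ is the operator $\alpha\mapsto\ip{\alpha}{\eta}\xi$, with kernel $\xi(s)\overline{\eta(t)}$.

The group $G$ is $\R\times\Rx$ with product $(b,a)(b',a')=(b+ab',aa')$. It acts unitarily on $\sH$ by $\pi(b,a)\xi(t)=e^{2\pi ibt}\xi(at)$. The contraction $\Psi:\cS\to C_b(G)$ is defined by
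\begin{equation}\label{eq:Psi}
\Psi(\xi\otimes\eta)(b,a)=\ip{\pi(b,a)\xi}{\eta}
=\int e^{2\pi ibt}\,\xi(at)\overline{\eta(t)}\dm t .
\end{equation}
The \emph{coefficient space} $\FA_\pi(G)$ is the range of $\Psi$, with the quotient norm of $\cS/\ker\Psi$.

\subsection{The convolution algebra of the line}

Division by $|t|$ is an isometry of $L^1(\Rx)$ onto $L^1(\R)$. Let $\cL$ denote $L^1(\Rx)$ with the product pulled back from the additive convolution $*$ of $L^1(\R)$:
\begin{equation}\label{eq:star}
(f\star g)(t)=\int_\R f(x)\,g(t-x)\,\frac{|t|\,dx}{|x|\,|t-x|}.
\end{equation}
Thus $\cL$ is just $L^1(\R)$ in different notation. In particular:
\begin{itemize}
\item $\cL$ is a commutative Banach algebra, and $\norm{f\star g}_1=\norm f_1\norm g_1$ when $f,g\ge0$;
\item the Fourier transform $\widehat f(b)=\int e^{2\pi ibt}f(t)\dm t$ is an injective homomorphism $\cL\to C_0(\R)$.
\end{itemize}

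\subsection{Bochner integrals}\label{ss:bochner}

We use the Bochner-space form of Fubini's theorem \cite[\S1.2.b]{HNVW}. If $1\le p<\infty$ and $K\in L^p(\Rx\times\Rx)$, then $h\mapsto K(h,\cdot)$ is an a.e.\ defined, strongly measurable function with values in $L^p(\Rx)$. When $p=1$, its Bochner integral is the function $t\mapsto\int K(h,t)\dm h$.

\section{Dual convolution along lines}\label{s:main}

\paragraph{Notation.}
For Borel functions $f,g$ on $\Rx$ and $h\in\Rx\setminus\{-1\}$, put
\[
[f,g]_h(t)=f\Bigl(\frac{t}{1+h}\Bigr)\,g\Bigl(\frac{ht}{1+h}\Bigr).
\]
This is a Borel function of $(h,t)$, and for each $h$ its a.e.\ class depends only on the classes of $f$ and $g$. In \cite{CG} it is written $\lambda(1+h)f\cdot\lambda(1+h^{-1})g$, and dual convolution is defined on elementary tensors by
\begin{equation}\label{eq:box}
(\xi\otimes\eta)\boxtimes(\xi'\otimes\eta')=\int[\xi,\xi']_h\otimes[\eta,\eta']_h\dm h .
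\end{equation}

\subsection{A formula for ordinary convolution}

The convolution \eqref{eq:star} is an integral over all ways of writing $t$ as a sum of two terms. If we parametrize these by the ratio of the terms, it takes the same shape as \eqref{eq:box}.

\begin{lem}\label{l:conv}
Let $f,g\in\cL$. Then
\[
\int\norm{[f,g]_h}_1\dm h=\norm f_1\norm g_1
\qquad\text{and}\qquad
\int[f,g]_h\dm h=f\star g,
\]
the second integral being a Bochner integral in $\cL$.
\end{lem}

\begin{proof}
Fix $t\neq0$ and substitute $x=t/(1+h)$. Then
\[
\frac{ht}{1+h}=t-x,\qquad h=\frac{t-x}{x},\qquad \frac{dh}{|h|}=\frac{|t|\,dx}{|x|\,|t-x|}.
\]
Hence $\int[f,g]_h(t)\dm h=(f\star g)(t)$, provided that $f,g\geq0$ or that \eqref{eq:star} converges absolutely at $t$. Apply this to $|f|$ and $|g|$ and integrate over $t$ to get the first identity. The second now follows from Section~\ref{ss:bochner}.
\end{proof}

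\subsection{Restricting kernels to lines}

Let $a\in\Rx$. By Cauchy--Schwarz and the universal property of $\ptp$, there is a linear contraction
\[
R_a:\cS\to\cL,\qquad R_a(\xi\otimes\eta)(t)=\xi(at)\overline{\eta(t)}.
\]

\begin{lem}\label{l:lines}
For $T\in\cS$ and $\alpha,\beta\in C_c(\Rx)$,
\begin{equation}\label{eq:recover}
\ip{T\alpha}{\beta}=\int\Bigl(\int(R_aT)(t)\,\alpha(t)\overline{\beta(at)}\dm t\Bigr)\dm a .
\end{equation}
In particular, if $R_aT=0$ for every $a$, then $T=0$.
\end{lem}

\begin{proof}
For $T=\xi\otimes\eta$, integrate first over $a$ and substitute $s=at$; the right-hand side becomes $\ip{\alpha}{\eta}\ip{\xi}{\beta}$, as required. For any $T$, the inner integral is bounded by $\norm T_{\cS}\norm\alpha_\infty\norm\beta_\infty$, and vanishes when $a$ lies outside the compact set $(\supp\beta)(\supp\alpha)^{-1}$. So \eqref{eq:recover} passes from finite-rank operators to their trace-norm limits. The last assertion holds because $C_c(\Rx)$ is dense in $\sH$.
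\end{proof}

\subsection{The dual convolution theorem}

\begin{prop}\label{p:box}
The right-hand side of \eqref{eq:box} exists as a Bochner integral in $\cS$, and $\boxtimes$ extends uniquely to a contractive bilinear map $\cS\times\cS\to\cS$. Moreover,
\begin{equation}\label{eq:hom}
R_a(T\boxtimes T')=R_aT\star R_aT'\qquad(T,T'\in\cS,\ a\in\Rx).
\end{equation}
\end{prop}

\begin{proof}
Since $|[\xi,\xi']_h|^2=[\,|\xi|^2,|\xi'|^2\,]_h$, the first identity of Lemma~\ref{l:conv} gives
\[
\int\norm{[\xi,\xi']_h}_2^2\dm h=\norm\xi_2^2\norm{\xi'}_2^2 ,
\]
and likewise for $\eta,\eta'$. By Section~\ref{ss:bochner}, both factors of the integrand in \eqref{eq:box} are a.e.\ $\sH$-valued and strongly measurable, so their tensor product is strongly measurable in $\cS$. By Cauchy--Schwarz, the integral of its norm is at most $\norm\xi_2\norm\eta_2\norm{\xi'}_2\norm{\eta'}_2$. Thus \eqref{eq:box} defines a contractive multilinear map on $\sH\times\overline\sH\times\sH\times\overline\sH$, and the universal property of $\ptp$ gives the extension.

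It suffices to check \eqref{eq:hom} for $T=\xi\otimes\eta$ and $T'=\xi'\otimes\eta'$. Directly from the definitions,
\[
R_a\bigl([\xi,\xi']_h\otimes[\eta,\eta']_h\bigr)=[R_aT,R_aT']_h\qquad\text{for a.e.\ }h.
\]
Integrate over $h$. The left-hand side gives $R_a(T\boxtimes T')$, since $R_a$ is bounded and linear. The right-hand side gives $R_aT\star R_aT'$, by the second identity of Lemma~\ref{l:conv}.
\end{proof}

\begin{thm}[Choi--Ghandehari {\cite[\S3.3]{CG}}]\label{t:main}
Formula \eqref{eq:box} determines a contractive bilinear product on $\cS$, and $\cA=(\cS,\boxtimes)$ is a commutative Banach algebra. The space $\FA_\pi(G)$ is closed under pointwise multiplication, and $\Psi:\cA\to\FA_\pi(G)$ is an isometric isomorphism of Banach algebras.
\end{thm}

\begin{proof}
Proposition~\ref{p:box} provides the product. The maps $R_a$ are multiplicative by \eqref{eq:hom}, and separate points by Lemma~\ref{l:lines}. Since $\star$ is commutative and associative, so is $\boxtimes$.

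By linearity and continuity, \eqref{eq:Psi} says that
\begin{equation}\label{eq:factor}
\Psi(T)(b,a)=\widehat{R_aT}(b)\qquad(T\in\cS).
\end{equation}
The Fourier transform is an injective homomorphism on $\cL$, so the same two properties of the $R_a$ show that $\Psi$ is an injective homomorphism. It is then a surjective isometry, by the definition of $\FA_\pi(G)$ and its norm.
\end{proof}

\section{Further consequences}\label{s:further}

\subsection{The $L^p$-version}

Let $1<p<\infty$, let $q$ be the conjugate index, and put $\cA_p=L^p(\Rx)\ptp L^q(\Rx)$. Define $\Psi_p:\cA_p\to C_b(G)$ by the integral in \eqref{eq:Psi}, with $\eta$ in place of $\overline\eta$. Let $\FA^p_\pi$ be its range, with the quotient norm.

\begin{thm}[{\cite[\S6]{CG}}]
Formula \eqref{eq:box} makes $\cA_p$ a commutative Banach algebra, and $\Psi_p:\cA_p\to\FA^p_\pi$ is an isometric algebra isomorphism.
\end{thm}

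\begin{proof}
Repeat Section~\ref{s:main}, omitting complex conjugates and using H\"older's inequality in place of Cauchy--Schwarz. For the norm estimate, apply Lemma~\ref{l:conv} to $|\xi|^p,|\xi'|^p$ and to $|\eta|^q,|\eta'|^q$. Lemma~\ref{l:lines} now shows that if every $R_aT$ is zero, then the tensor $T$ induces the zero operator on $L^p(\Rx)$. This forces $T=0$, because $L^p$-spaces have the approximation property, and the canonical map $E\ptp E^*\to\mathcal B(E)$ is injective whenever $E$ has that property \cite[\S4.1]{Ryan}.
\end{proof}

\subsection{The connected component}

Let $G_e=\{(b,a)\in G:a>0\}$, and let $S$ be multiplication by $\sgn(t)$ on $\sH$. The contractive projection $P(T)=\frac12(T+STS)$ on $\cA$ is the compression to the diagonal blocks for the decomposition of $\Rx$ into two half-lines.

\begin{prop}[{\cite[\S5]{CG}}]
$P$ is a homomorphism, and $\Psi(PT)=1_{G_e}\Psi(T)$ for all $T\in\cA$.
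\end{prop}

\begin{proof}
Checking on elementary tensors gives $R_a(STS)=\sgn(a)R_aT$. So $R_aP$ equals $R_a$ for $a>0$ and is zero for $a<0$. Both claims follow, using \eqref{eq:hom}, Lemma~\ref{l:lines} and \eqref{eq:factor}.
\end{proof}

Since $G_e$ is an open subgroup, restriction identifies the functions in $\FA(G)$ that vanish off $G_e$ isometrically with $\FA(G_e)$ \cite[Prop.~2.4.1]{KL}. By Proposition~\ref{p:AG}, the subalgebra $P(\cA)$ is therefore isometrically isomorphic to $\FA(G_e)$.

\subsection{The derivation identity}

In \cite[\S4]{CG}, a contractive bilinear form on $\cA$ is defined by
\[
\Phi(\xi\otimes\eta,\ \xi_0\otimes\eta_0)
=\int\sgn(s)\,\xi(s)\xi_0(-s)\dm s\ \int\overline{\eta(t)\eta_0(-t)}\dm t .
\]
Changing the signs of $s$ and $t$ shows that $\Phi$ is antisymmetric. So the following identity is the Leibniz rule for the map $\cA\to\cA^*$, $T\mapsto\Phi(T,\cdot)$.

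\begin{prop}[{\cite[\S4]{CG}}]
For all $T_0,T_1,T_2\in\cA$,
\[
\Phi(T_1\boxtimes T_2,T_0)+\Phi(T_2\boxtimes T_0,T_1)+\Phi(T_0\boxtimes T_1,T_2)=0.
\]
\end{prop}

\begin{proof}
By linearity and continuity, we may take $T_j=\xi_j\otimes\eta_j$ with $\xi_j,\eta_j\in C_c(\Rx)$. Then $\Phi(T,T_0)=\ip{T\alpha}{\beta}$ for all $T\in\cA$, where $\alpha(t)=\overline{\eta_0(-t)}$ and $\beta(s)=\sgn(s)\overline{\xi_0(-s)}$. Put $f_j^a(t)=(R_aT_j)(t)/|t|$, so that $f_j^a\in C_c(\R)$. By \eqref{eq:recover} and \eqref{eq:hom},
\begin{align*}
\Phi(T_1\boxtimes T_2,T_0)
&=\int\sgn(a)\int_\R t\,(f_1^a*f_2^a)(t)\,f_0^a(-t)\,dt\dm a\\
&=-\int\sgn(a)\int_{x_0+x_1+x_2=0}x_0\,f_0^a(x_0)f_1^a(x_1)f_2^a(x_2)\,dx_1\,dx_2\dm a .
\end{align*}
The measure $dx_1\,dx_2$ on this plane is invariant under permutations of the three coordinates. The other two terms are therefore given by the same integral, with the factor $x_0$ replaced by $x_1$ and by $x_2$. These three factors sum to zero.
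\end{proof}

\section{Concluding remarks}

\paragraph{Irreducibility.}
In this approach the irreducibility of $\pi$ is a consequence of the main theorem. If $\xi$ lies in an invariant subspace and $\eta$ is orthogonal to that subspace, then $\Psi(\xi\otimes\eta)=0$, so $\xi=0$ or $\eta=0$.

\paragraph{The question of Eymard and Terp.}
Equation \eqref{eq:hom} and Lemma~\ref{l:lines} characterize $\boxtimes$, so the answer found in \cite{CG} can be put into words. To multiply two trace-class operators, divide their kernels by $|t|$, convolve them along each line $s=at$ as functions of $t$, and multiply the result by $|t|$.

\appendix
\section{The coefficient space of $\pi$ is the Fourier algebra}

The following fact is classical; see \cite{ET}, and \cite{Khalil} for its analogue for $G_e$. We include a direct proof for completeness. Recall that $\FA(G)$ is the coefficient space of the left regular representation $\lambda_G$, with the quotient norm from $L^2(G)\ptp\overline{L^2(G)}$; see \cite{Eymard,Arsac}.

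\begin{prop}\label{p:AG}
$\FA_\pi(G)=\FA(G)$, with equality of norms.
\end{prop}

\begin{proof}
Left Haar measure on $G$ is $dx\,dy/y^2$, and $\lambda_G(b,a)f(x,y)=f((x-b)/a,\,y/a)$. Let $\mathsf K=L^2(\Rx,dr/r^2)$. By Plancherel's theorem on $\R$ and the substitution $r=ty$, the formula
\[
Uf(t,r)=|t|\int_\R f(x,r/t)\,e^{2\pi ixt}\,dx\qquad(f\in C_c(G))
\]
extends to a unitary from $L^2(G)$ onto the Hilbert-space tensor product of $\sH$ and $\mathsf K$. Substituting $x\mapsto ax+b$ gives $U\lambda_G(b,a)f(t,r)=e^{2\pi ibt}Uf(at,r)$. Hence $\lambda_G$ is unitarily equivalent to $\pi\otimes I_{\mathsf K}$.

Fix an orthonormal basis $(e_n)$ of $\mathsf K$. The coefficient function of $\pi\otimes I_{\mathsf K}$ at $X=\sum_n\xi_n(t)e_n(r)$ and $Y=\sum_n\eta_n(t)e_n(r)$ is $\Psi(\sum_n\xi_n\otimes\eta_n)$, and $\sum_n\norm{\xi_n}_2\norm{\eta_n}_2\le\norm X\norm Y$. So $\FA(G)\subseteq\FA_\pi(G)$ contractively. Taking $X$ and $Y$ with only an $e_1$-term gives the reverse contractive inclusion.
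\end{proof}

\end{document}
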